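# Scaling limit and universal scaling functions in the $p$-wave paired Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the continuum limit of the Aubry-André-Harper (AAH) chain with $p$-wave pairing $\Delta$ at the transition from the critical to the localized phase. For every $\Delta\neq0$ and every frequency of bounded type, the rescaled inverse Bogoliubov-de Gennes (BdG) matrix converges, along specified sequences of sizes, to an explicit integral operator that does not contain $\Delta$. As a consequence, the generalized fidelity susceptibility (GFS) of every order and every fixed low-lying level has an analytic scaling function of $N(V-V_c)$, for which we give a formula. We also show that the limiting spectrum retains an arithmetic invariant of the sizes. Odd and even sizes therefore have different limits for every modulation phase, and the odd Fibonacci sizes split into two further classes.

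## I. Introduction

Universality at a quantum phase transition concerns more than exponents. Near the critical point, whole response curves are expected to approach scaling functions that are independent of microscopic couplings. In clean systems these functions come from a continuum theory. At a quasiperiodic critical point the couplings vary on every scale, and it is not clear what that theory should be.

The AAH chain with $p$-wave pairing is a simple setting for this question. It has extended, critical and localized phases [1,2], and at $\Delta=J$ it becomes a quasiperiodic Ising chain [3,4]. Its transitions have been probed by the GFS [5,6], which requires no order parameter. Lv *et al.* [7] fitted the GFS at the critical-to-localized transition and found $\nu\simeq1.000$ and $z\simeq1.388$ for the pairings they examined. They collapsed the data for odd Fibonacci sizes onto one curve, and reported that odd and even sizes could not be brought together by any choice of phase.

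Later studies treated other transitions, quenches and frequencies [8–11]. Several of them separate the Fibonacci sizes into three subsequences [8–10]. All of this work assumes the scaling form and tests it numerically. On the mathematical side, the growth of the relevant sine products is known [12], and related quantum modular cocycles have been evaluated at quadratic irrationals [13]. These results concern growth rates and give neither a limiting Hamiltonian nor a scaling function.

In this work we construct the limiting Hamiltonian, derive the scaling functions from it, and determine which sizes can share a limit. No numerical input is used. Three ingredients are adapted from elsewhere: the chiral gauge of Harper's equation [14], cotangent-sum estimates [15], and conformal measures for circle rotations, whose uniqueness is known for smooth weights [16]. Our weight has a dense set of jumps, so we prove what we need.

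Section II reduces the model to a bidiagonal ring. Section III states the results, Sec. IV proves them, and Sec. V discusses their scope.

## II. Model Hamiltonian

We consider

$$H=\sum_{j=1}^N\big(-Jc_j^\dagger c_{j+1}+\Delta c_jc_{j+1}+{\rm H.c.}\big)+V\sum_{j=1}^N\cos(2\pi\alpha j+\phi)\,c_j^\dagger c_j, \tag{1}$$

with $J>0$, $\Delta\ne0$, $\alpha=p/N$ in lowest terms, and $c_{N+1}=\sigma c_1$, $\sigma=\pm1$. In the Majorana basis the BdG matrix is

$$\mathcal H=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad M=\tfrac V2(U+U^{-1})-(J+\Delta)S-(J-\Delta)S^{-1}.$$

Here $U$ multiplies site $j$ by $e^{i(2\pi\alpha j+\phi)}$ and $(S\xi)_j=\xi_{j+1}$, with $S^N=\sigma$. The eigenvalues of $\mathcal H$ are $\pm\epsilon_n$. Reversing $\Delta$ transposes $M$, so we take $\Delta>0$. Put

$$V_c=2(J+\Delta),\qquad v=V/V_c,\qquad \gamma=\frac{J-\Delta}{J+\Delta}\in(-1,1),\qquad \omega=e^{2\pi i\alpha}.$$

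Since $SU=\omega US$, the unitaries $a=S^{-1}U$ and $b=S^{-1}U^{-1}$ obey $ab=\omega S^{-2}=\omega^2ba$. Hence

$$M=-\tfrac{V_c}{2}\,SW,\qquad W=1-v(a+b)+\gamma\omega^{-1}ab. \tag{2}$$

The factor $-S$ is removed by a $V$-independent change of basis.

Write $2\alpha=P/L \pmod 1$ in lowest terms, so that $L=N$ for odd $N$ and $L=N/2$ for even $N$. Because $UaU^{-1}=\omega a$, the operator $a$ has $N$ distinct eigenvalues. The operator $b$ permutes the eigenvectors in $N/L$ cycles, which we call *rings*. On each ring

$$a|n\rangle=e^{i(\theta+2\pi Pn)/L}|n\rangle,\qquad b|n\rangle=e^{i\eta/L}|n+1\rangle,\qquad n\in\mathbb Z/L .$$

Evaluating $a^N$, $b^N$ and $(ab)^L$ gives

$$\begin{aligned}&N\text{ odd:}&&e^{i\theta}=e^{-i\eta}=\sigma e^{iN\phi},\\&N\text{ even:}&&e^{2i\theta}=-\sigma e^{iN\phi},\quad e^{i\eta}=(-1)^L\sigma e^{-i\theta}.\end{aligned} \tag{3}$$

Let $\bar P$ be the inverse of $P$ modulo $L$, let $\beta_L=\bar P/L$, and let $\|\cdot\|$ denote the distance to $\mathbb Z$. We call a sequence of chains with $N\to\infty$ *admissible* if:

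- the parity of $N$ is fixed;
- $\|n\alpha\|\ge c/|n|$ for all $n\not\equiv0\pmod N$, with a fixed $c>0$;
- $\beta_L$, $\theta$ and $\eta$ converge.

We write $\beta=\lim\beta_L$ and take the limiting $\theta$ in $[-\pi,\pi]$. The convergents of any irrational with bounded partial quotients have admissible subsequences. The second condition implies

$$\|kP/L\|\ge\frac{c}{2|k|},\qquad \|k\beta_L\|\ge\frac{c}{2|k|}\qquad(k\not\equiv0 \bmod L), \tag{4}$$

so $\beta$ is an irrational of bounded type. The sign of $\beta_L$ is a convention, since $(p,\phi)\to(-p,-\phi)$ reverses it without changing $H$.

Reference [7] uses $\alpha=F_{\ell-1}/F_\ell$, $\phi=\pi$ and $\sigma=1$. The congruence $F_{\ell-1}^2\equiv\pm1\pmod{F_\ell}$ gives four admissible sequences.

| $\ell$ | $N=F_\ell$ | $\beta$ | phases |
|---|---|---|---|
| $1 \bmod 3$ | $55,233,987,\dots$ | $(\sqrt5-1)/4$ | $\theta=\eta=\pi$ |
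| $2 \bmod 3$ | $89,377,1597,\dots$ | $(3-\sqrt5)/4$ | $\theta=\eta=\pi$ |
| $3 \bmod 6$ | $34,610,\dots$ | $\sqrt5-2$ | $\theta=\eta=\pm\pi/2$ |
| $0 \bmod 6$ | $144,2584,\dots$ | $\sqrt5-2$ | $\theta=-\eta=\pm\pi/2$ |

## III. Generalized fidelity susceptibility and scaling limit

For eigenvectors $|m\rangle$ of $\mathcal H$ with eigenvalues $E_m$, the GFS is

$$\chi^{(n)}_{2r+2}=\sum_{m\ne n}\frac{|\langle m|\partial_V\mathcal H|n\rangle|^2}{(E_m-E_n)^{2r+2}},\qquad r=0,1,2,\dots, \tag{5}$$

and $\chi_1^{(n)}=\partial_V^2\epsilon_n$. Levels are counted, and the sum is taken, within a symmetry sector, since all other matrix elements vanish. The sectors are the rings. When $\sin\theta=0$, each ring is split further by a reflection (Sec. IV D). The scaling hypothesis of Ref. [7] is that $\chi_{2r+2}/N^{2/\nu+2zr}$ becomes a function of $N^{1/\nu}(V-V_c)$.

To describe the limit, set

$$x=L\ln(V/V_c),\qquad w=x+i\theta,\qquad w_0=i\pi/3 .$$

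For $0<s<1$, with braces denoting fractional parts, define

$$\Lambda_w(s)=e^{s(w-w_0)/2}\lim_{K\to\infty}\prod_{0<|k|\le K,\ \{k\beta\}<s}\frac{w+2\pi ik}{w_0+2\pi ik}. \tag{6}$$

Let $\psi(s)$ be $\ln|\Lambda_{w_0+2\pi i}(s)|$ minus its average over $s$. We seek measures on the circle satisfying

$$\mu_\pm(E+\beta)=\int_Ee^{\pm2\psi}\,d\mu_\pm\qquad\text{for all Borel sets }E. \tag{7}$$

With $f_x(s)=e^{-s(x+i\eta)}\Lambda_{x+i\theta}(s)$ and $\rho=(1-e^{x+i\theta})e^{-x-i\eta}$, define $G_x:L^2(\mu_+)\to L^2(\mu_-)$ and $\mathcal T_x$ by

$$G_x(s,t)=\frac{f_x(t)}{f_x(s)}\Big[\mathbf 1_{t<s}+\frac1{\rho-1}\Big],\qquad \mathcal T_x=\begin{pmatrix}0&G_x^\dagger\\G_x&0\end{pmatrix}. \tag{8}$$

These objects depend only on $\beta$, $\theta$, $\eta$ and $x$.

The microscopic couplings enter through one $V$-independent energy unit. Let

$$Y_n=\prod_{j=1}^n\big(1-e^{(w_0+2\pi iPj)/L}\big),\qquad g_n=-\sum_{m\ge1,\ L\nmid m}\frac{\gamma^m\omega^{(2n-1)m}}{m(1-\omega^{-2m})},$$

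and put

$$u_n^+=Y_ne^{-g_{n+1}},\quad u_n^-=\frac{e^{g_n}}{Y_n},\quad Z_\pm=\sum_{n=0}^{L-1}|u_n^\pm|^2,\quad \mathcal E=\frac{V_c}{2\sqrt{Z_+Z_-}}. \tag{9}$$

The following statements hold along every admissible sequence.

**Result 1 (scaling limit).** For each sign, Eq. (7) has exactly one solution among probability measures without atoms. On each ring, after a $V$-independent isometric embedding, $\mathcal E\mathcal H^{-1}\to\mathcal T_x$ in Hilbert-Schmidt norm. The convergence includes all $x$-derivatives and is locally uniform where $\rho\ne1$.

The scaled levels $e_n(x)=\lim\epsilon_n/\mathcal E$ are the positive roots of

$$\mathsf T_{11}(e)+|\rho|^2\,\mathsf T_{22}(e)=2\,{\rm Re}\,\rho, \tag{10}$$

where $\mathsf T(e)$ is the transfer matrix across $[0,1]$ of the Dirac system

$$dy=e\,\tilde y\,|f_x|^2d\mu_+,\qquad d\tilde y=-e\,y\,|f_x|^{-2}d\mu_-. \tag{11}$$

**Result 2 (scaling functions).** Let $2e^x\cos\theta\ne1$. If the limit has $\sin\theta=0$, suppose that this holds exactly along the sequence, as it does in the table. Then each eigenvalue $\tau=1/e_n$ of $\mathcal T_x$ is simple in its sector. Let $\xi$ be its unit eigenvector and $Q=1-|\xi\rangle\langle\xi|$. Locally uniformly in $x$,

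$$\frac{V_c^2}{L^2}\,\mathcal E^{2r}\chi_{2r+2}^{(n)}\ \to\ \Phi_r^{(n)}(x)=\big\|(\tau\mathcal T_x)^r(\tau-\mathcal T_x)^{-r-1}Q\,(\partial_x\mathcal T_x)\,\xi\big\|^2, \tag{12}$$

and $V_c^2\chi_1^{(n)}/(L^2\mathcal E)\to e_n''(x)$. Each $\Phi_r^{(n)}$ is real analytic and strictly positive.

**Result 3 (scaling classes).** Suppose two admissible sequences have the same scaled spectrum, counting all rings and up to an overall constant, on an interval of $X=N\ln(V/V_c)$. Then they have the same group

$$\mathcal A=(L/N)\,(\mathbb Z+\beta\mathbb Z).$$

In particular, odd and even sizes never have the same limit, whatever the phases and frequencies. Two sequences of equal parity can have the same limit only if their values of $\beta$ agree modulo 1 up to sign.

We write $\asymp$ when the ratio of two quantities stays between positive constants. For Fibonacci sizes we show in Sec. IV F that $\mathcal E\asymp N^{-z}$, with $z$ independent of $\Delta$. Equation (12) is then the scaling hypothesis with $\nu=1$, and $\chi_{2r+2}\asymp N^{2+2zr}$ at fixed $x$.

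## IV. Fidelity susceptibility in the AAH model with $p$-wave pairing

### A. Estimates on products

We give site $n$ of a ring the *position* $n/L$ and the *label* $k\equiv Pn\pmod L$, with $-L/2<k\le L/2$. Label $k$ thus sits at $k\beta_L$. For an arc $I$ of length $|I|$, the notation $k\in I$ means that label $k$ sits in $I$. Below, $K$ is a cutoff and $L$ is large compared with $K$. Implied constants do not depend on $K$ or $L$.

By Eq. (4), distinct labels in $I$ differ by at least $c/(2|I|)$, and the labels $|k|\le K$ cut the circle into arcs of length $\asymp1/K$.

Among any $m\le L$ consecutive labels, the number in $I$ is $m|I|+O(\ln(2+m|I|))$. To see this, split the labels greedily into runs whose lengths are convergent denominators of $\beta_L$. Each length occurs $O(1)$ times. By the Denjoy-Koksma inequality each run has counting error at most 2. The runs shorter than $1/|I|$ together comprise $O(1/|I|)$ consecutive labels, so they contribute $O(1)$ in total. There are $O(\ln(2+m|I|))$ other runs.

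The weights $L^{-1}\cot(\pi k/L)$ are odd in $k$ and have increments $O(k^{-2})$. Pairing $k$ with $-k$ and summing by parts therefore gives

$$\sum_{k\in I,\ |k|>K}\frac1L\cot\frac{\pi k}{L}=O\Big(\frac{\ln(2+K|I|)}{K}\Big). \tag{13}$$

For $0\le n<L$, let

$$\Lambda^L_w(n)=\frac1{Y_n}\prod_{j=1}^n\big(1-e^{(w+2\pi iPj)/L}\big).$$

The factor with label $k$ is

$$e^{(w-w_0)/2L}\,\frac{\sinh[(w+2\pi ik)/2L]}{\sinh[(w_0+2\pi ik)/2L]}.$$

For bounded $w$ and large $|k|$, the logarithm of the ratio is $-i(w-w_0)\cot(\pi k/L)/2L+O(k^{-2})$. By Eq. (13), the ratios with $|k|>K$ contribute $1+O(K^{-1}\ln K)$, uniformly in $n$.

It follows that the limit (6) exists and that $\Lambda^L_w(n)\to\Lambda_w(s)$ whenever $n/L\to s\notin\mathbb Z+\beta\mathbb Z$. Locally uniformly in $w$, these functions are bounded. They are also bounded away from zero unless $w\in2\pi i(\mathbb Z\setminus\{0\})$.

Next let

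$$\lambda(k)=\ln\Big|2\sin\frac{\pi(k+1/6)}{L}\Big|,\qquad \Psi(n)=\ln|Y_n|=\sum_{j=1}^n\lambda(Pj).$$

Since $\sum_k\lambda(k)=\ln|1-e^{i\pi/3}|=0$, the function $\Psi$ is $L$-periodic. Let $\lambda_K$ equal $\ln(K/L)$ for $|k|\le K$ and $\lambda$ otherwise. We claim that

$$\sum_{k\in I}[\lambda_K(k+j)-\lambda_K(k)]=O(1)\qquad\text{if }|I|=O(1/K),\ j=O(K). \tag{14}$$

The labels in $I$ are spaced by at least a constant times $K$. So $O(1)$ of them satisfy $|k|\le CK$, and each of these contributes $O(1)$. For a large enough $C$, every other term equals $(\pi j/L)\cot(\pi k/L)+O(K^2/k^2)$. Equation (13) and the spacing bound the sum of these terms by $O(1)$.

Now let $I=\{n+1,\dots,n+l\}$, where $l=O(L/K)$ and $Pl\equiv j$ with $j=O(K)$. We claim that

$$\Psi(n+l)-\Psi(n)=\sum_{k\in I,\ |k|\le K}\ln\frac{|k|+1}{K}+O(1). \tag{15}$$

It suffices to show that $\Sigma(n)=\sum_{k\in I}\lambda_K(k)$ is $O(1)$. Moving $n$ by $i\bar P$ with $i=O(K)$ shifts all labels by $i$, so it changes $\Sigma$ by $O(1)$ by Eq. (14). Moving $n$ by $m\le L/K$ changes $\Sigma$ by the sum (14) over the sites $n+1,\dots,n+m$, which is again $O(1)$. One move of each kind connects any two sites. Finally, the mean of $\Sigma$ is $|I|\sum_k\lambda_K(k)=|I|\,O(K)=O(1)$. This proves Eq. (15).

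We will use one special case repeatedly. Let $q$ be a convergent denominator of $\beta$, and let $\delta_q=\|q\beta\|\asymp1/q$. On the finite ring, a step of length $\delta_q$ means $L\|q\beta_L\|$ sites. Fix a small $c_1>0$ and call a label *deep* if $|k|\le c_1q$. Equation (15) with $K=q$ gives:

$$\Psi\text{ changes by }O(1)\text{ across a step of length }\delta_q\text{ containing no deep label.} \tag{16}$$

### B. The limiting measures

Let $\mu^L_\pm$ give weight $|u_n^\pm|^2/Z_\pm$ to the position $n/L$. By Eq. (4), $|1-\omega^{-2m}|\ge c/m$. Hence $g_n$ is bounded, and it is uniformly Lipschitz in $\omega^{2n}$ and locally in $\gamma$.

*Absence of atoms.* For small $c_1$, at most one of the two steps of length $\delta_q$ adjacent to a site contains a deep label. By Eq. (16), every arc $E$ therefore satisfies

$$\mu_\pm^L(E)\le C\,[\mu_\pm^L(E+\delta_q)+\mu_\pm^L(E-\delta_q)].$$

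Apply this with $m$ different denominators $q$. If $E$ is short enough, the $2m$ translates are disjoint, so $\mu^L_\pm(E)\le C/m$ for large $L$. Thus no limit point of $\mu_\pm^L$ has an atom.

*Existence.* The shift $n\to n+\bar P$ changes $g_n$ by $O(1/L)$. It changes $\Psi$ by $\ln|\Lambda^L_{w_0+2\pi i}(n)|$ plus a constant, and this change has zero mean over the ring. The change therefore converges boundedly to $\psi$ outside a countable set. Since limit points have no atoms, each of them solves Eq. (7). Every solution has full support, because $\psi$ is bounded and the rotation by $\beta$ is minimal.

*Uniqueness.* Iterating Eq. (7) gives $\mu_\pm(E+j\beta)=\int_Ee^{\pm2\psi_j}d\mu_\pm$, where $\psi_j$ is the limit of $\Psi(n+j\bar P)-\Psi(n)$.

The points $k\beta$ with $|k|\le K$ cut the circle into open *cells*. Choose $q\asymp K$ so that $\delta_q$ is less than a third of the shortest cell. A *tile* is an arc $(i\beta,i\beta+\delta_q)$ with $|i|\le C'K$ that lies inside a cell.

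For large $C'$ the tiles cover each cell. Indeed, there is a tile flush with each end of the cell, and the points $i\beta$ are $\delta_q/2$-dense. Each cell contains $O(1)$ tiles.

Fix one tile $R_*$. If $R=R_*+j\beta$ is another, then neither contains a label with $|k|\le K$. Equation (14) then shows that $\psi_j$ varies by $O(1)$ on $R_*$. Hence any solution without atoms satisfies

$$\mu_\pm(R)\asymp D_R^{\pm1}\,\mu_\pm(R_*), \tag{17}$$

where $D_R$ is a value of $e^{2\psi_j}$ on $R_*$ and does not depend on the solution. Summing over the tiles determines $\mu_\pm(R_*)$ up to a bounded factor.

Any two such probability solutions $\mu,\mu'$ with the same sign thus have comparable mass on every cell, uniformly in $K$. So $\mu'\ge\mu/C$. Let $c_*$ be the largest number with $\mu'\ge c_*\mu$. If $c_*<1$, then $(\mu'-c_*\mu)/(1-c_*)$ is another such solution and is itself at least $\mu/C$. This contradicts maximality, so $\mu'=\mu$.

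Consequently $\mu^L_\pm\to\mu_\pm$. The limit does not depend on $\gamma$, which is the origin of universality in $\Delta$.

### C. Convergence of the BdG matrix

On a ring, $(W\xi)_n=A_n\xi_n-B_n\xi_{n-1}$, with

$$A_n=1-e^{(w+2\pi iPn)/L},\qquad B_n=e^{(x+i\eta)/L}\big(1-\gamma e^{(i\theta-x)/L}\omega^{2n-1}\big).$$

Put $f_n=\prod_{j=1}^nA_j/B_j$ and $\rho_L=f_L$. Multiplying row $n$ by $f_{n-1}/B_n$ turns it into $f_n\xi_n-f_{n-1}\xi_{n-1}$. Summing around the ring gives

$$W^{-1}(n,m+1)=\frac{f_m}{f_nB_{m+1}}\Big[\mathbf 1_{m<n}+\frac1{\rho_L-1}\Big],\qquad0\le n,m<L. \tag{18}$$

The product of all $A_j$ is $1-e^w$, and the product of all $B_j$ tends to $e^{x+i\eta}$. Hence $\rho_L\to\rho$.

By definition, $g_n-g_{n-1}=\ln(1-\gamma\omega^{2n-1})+O(|\gamma|^L/L)$. We apply this identity with $\gamma e^{(i\theta-x)/L}$ in place of $\gamma$, which changes $g_n$ by $O(1/L)$. The product of the $B_j$ then telescopes:

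$$f_n=Y_n\,e^{g_0-g_n}\,e^{-n(x+i\eta)/L}\,\Lambda_w^L(n)\,[1+O(1/L)].$$

Equation (18) becomes

$$W^{-1}(n,m+1)=u_n^-\;G^L_x(n/L,m/L)\;u_m^+ .$$

The kernel $G_x^L$ is uniformly bounded. It converges to $G_x(s,t)$ whenever $s\ne t$ and $s,t\notin\mathbb Z+\beta\mathbb Z$.

The factors $u^\pm$ do not depend on $V$. After absorbing their phases, $W^{-1}/\sqrt{Z_+Z_-}$ is the integral operator with kernel $G^L_x$ from $L^2(\mu^L_+)$ to $L^2(\mu^L_-)$.

Composition with the quantile functions of $\mu^L_\pm$ embeds these spaces isometrically in $L^2(0,1)$. The quantile functions converge, and the limiting measures have no atoms. So the embedded kernels converge almost everywhere, and dominated convergence gives convergence in Hilbert-Schmidt norm. The argument is locally uniform for complex $x$ near the real axis, where the kernels are holomorphic. Cauchy's formula then gives convergence of the derivatives.

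The limit $\mathcal T_x$ is injective. If $G_x\xi_+=0$, then the continuous function $\int_0^sf_x\xi_+d\mu_+$ is constant, so $\xi_+=0$. The same argument applies to $G_x^\dagger$.

For an eigenvector $(\xi_+,\xi_-)$ with eigenvalue $1/e$, put $y=f_x\xi_-$ and $\tilde y=\xi_+/\overline{f_x}$. These functions are continuous, and the eigenvalue equation is equivalent to Eq. (11) with

$$y(1)=\rho\,y(0),\qquad \bar\rho\,\tilde y(1)=\tilde y(0). \tag{19}$$

Picard iteration shows that a solution of Eq. (11) is determined by its value at any one point. The transfer matrix is real and has determinant 1. The determinant of the two conditions (19) is therefore $2\,{\rm Re}\,\rho-\mathsf T_{11}-|\rho|^2\mathsf T_{22}$. This proves Result 1.

### D. Simplicity of levels and the GFS

A degenerate level requires every solution of Eq. (11) to satisfy Eq. (19). This forces $\rho=\mathsf T_{11}$ to be real. By Eq. (3), $e^{i\eta}=\pm e^{-i\theta}$, so

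$$\rho=\pm e^{i\theta}(e^{-x}-e^{i\theta}),\qquad {\rm Im}\,\rho=\pm\sin\theta\,(e^{-x}-2\cos\theta).$$

The condition $2e^x\cos\theta\ne1$ thus ensures $\rho\ne1$. If also $\sin\theta\neq0$, all levels are simple.

Now let $\theta,\eta\in\{0,\pi\}$. The pairs $(a,b)$ and $(a^{-1},b^{-1})$ are irreducible on the ring, with the same commutation relation and the same $L$th powers. Hence there is a unitary involution $R$ that inverts both $a$ and $b$. It satisfies

$$R|n\rangle\propto|n_0-n\rangle,\qquad n_0=-(\theta/\pi)\bar P,\qquad RWR=W^\dagger .$$

The matrix $\mathcal E\mathcal H^{-1}$ therefore splits into the two Hermitian blocks $\pm T^L_x$, where $T^L_x=W^{-1}R/\sqrt{Z_+Z_-}$.

Write $s^*=(n_0-1)/L-s \pmod 1$. On $L^2(\mu^L_-)$ the kernel of $T_x^L$ is $G^L_x(s,t^*)\zeta^L(t)$. Here $\zeta^L$ is independent of $V$, and $|\zeta^L|^2\mu^L_-$ is the mirror image of $\mu^L_+$. Hermiticity gives

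$$G^L_x(s,t^*)\,\zeta^L(t)=\overline{G^L_x(t,s^*)\,\zeta^L(s)}. \tag{20}$$

Take $x=1$, where $|G^L_x|$ is bounded above and below, and fix a generic $s$. Equation (20) expresses every $\zeta^L(t)$ through $\zeta^L(s)$. The case $t=s$ fixes the phase of $\zeta^L(s)$ up to the sign of $R$, and the normalization $\int|\zeta^L|^2d\mu^L_-=1$ fixes its modulus. For a suitable sign of $R$, the function $\zeta^L$ therefore converges boundedly, outside a countable set, to a function $\zeta$ bounded away from zero.

As in Sec. IV C, $T^L_x$ converges with its derivatives to $G_x\mathcal R$, where $(\mathcal R\xi)(t^*)=\xi(t)/\overline{\zeta(t)}$ is unitary. The limiting sectors consist of the vectors $(\pm\mathcal R\xi,\xi)$.

In either sector, an eigenvector obeys $|\tilde y(t^*)|\asymp|y(t)|$, first almost everywhere and then everywhere by continuity. Suppose a level were degenerate within a sector. Some nonzero eigenvector would then have $y=0$ at a fixed point of $t\mapsto t^*$. It would also have $\tilde y=0$ there, and so would vanish identically. Hence the levels are simple in each sector.

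Let $\mathcal T^L=\mathcal E\mathcal H^{-1}$, with eigenvalues $\tau_m=\mathcal E/E_m$. Using $\partial_V=(L/V)\partial_x$ and $\partial_x\mathcal H=-\mathcal E^{-1}\mathcal H(\partial_x\mathcal T^L)\mathcal H$, we rewrite Eq. (5) exactly as

$$\frac{V^2}{L^2}\,\mathcal E^{2r}\chi^{(n)}_{2r+2}=\sum_{m\ne n}\frac{(\tau_m\tau_n)^{2r}\,|\langle m|\partial_x\mathcal T^L|n\rangle|^2}{(\tau_n-\tau_m)^{2r+2}}.$$

At a simple isolated eigenvalue, the right side is norm-continuous in $(\mathcal T^L,\partial_x\mathcal T^L)$. This gives Eq. (12), and analytic perturbation theory gives analyticity. The statement for $\chi_1$ follows from $V^2\partial_V^2=L^2\partial_x^2-L\partial_x$.

For positivity, note that $Q(\partial_x\mathcal T_x)\xi=(\tau-\mathcal T_x)Q\,\partial_x\xi$. Since $\mathcal T_x$ is injective, $\Phi_r^{(n)}=0$ would make $\partial_x\xi$ proportional to $\xi$. Then

$$\partial_xy=(\partial_x\ln f_x+{\rm const})\,y .$$

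Both $y$ and $\partial_xy$ are continuous in $s$, and $y\not\equiv0$. But by Eq. (6), $\partial_x\ln f_x$ jumps by $1/(w+2\pi ik)$ at each of the dense points $\{k\beta\}$, $k\neq0$. This contradiction completes the proof of Result 2.

### E. Distinct scaling classes

*A sum rule.* The limit is independent of $\Delta$, so we may set $\gamma=0$. The $q$-binomial theorem at a primitive $L$th root of unity gives $(a+b)^L=e^{i\theta}+e^{i\eta}$. Therefore

$$W^{-1}=\frac{\sum_{l=0}^{L-1}v^l(a+b)^l}{1-e^{x+i\theta}-e^{x+i\eta}} .$$

The monomials $a^ib^j$ with $0\le i,j<L$ are orthogonal in the Hilbert-Schmidt product. So the terms of this sum are orthogonal, and the norm of $(a+b)^l$ does not depend on $\theta$ or $\eta$.

We may thus choose the phases so that $(-ab^{-1})^L=e^{w_0}$. Then $a+b=(1+ab^{-1})b$ is a weighted shift, and $\|(a+b)^l\|_{\rm HS}^2=\sum_n|Y_{n+l}/Y_n|^2$. Passing to the limit gives, for each ring,

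$$\sum_ne_n(x)^{-2}=\frac{\int_0^1e^{2xu}\,d\Gamma(u)}{|1-e^{x+i\theta}-e^{x+i\eta}|^2}. \tag{21}$$

Here $\Gamma$ is the distribution of $u=t-s\pmod 1$, with $t$ drawn from $\mu_+$ and $s$ independently from $\mu_-$.

*The measure $\Gamma$ determines $\mathbb Z+\beta\mathbb Z$.* We show that

$$\lim_{\delta\to0}\frac{\Gamma[u-\delta,u]}{\Gamma[u,u+\delta]}=\infty\quad\Longleftrightarrow\quad u\in\mathbb Z+\beta\mathbb Z. \tag{22}$$

Suppose first that $u\equiv j\beta$. Since $\psi_j$ is bounded, it suffices to treat $u=0$. Choose $K\asymp1/\delta$ so that the tiles are shorter than $\delta/2$. By Eq. (17), $\mu_+(R)\mu_-(R)\asymp C_K$ with the same $C_K$ for all tiles.

If a tile $R'$ overlaps $R$, or lies within $O(\delta)$ to its right, Eq. (15) gives $\mu_+(R')\le C\mu_+(R)$. There are $O(K)$ such pairs, so $\Gamma[0,\delta]=O(KC_K)$.

The tiles $R_-=(-\delta_q,0)$ and $R_+=(0,\delta_q)$ are separated by the label $k=0$. Equation (15) gives $\mu_+(R_-)\asymp K^2\mu_+(R_+)$. Hence

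$$\Gamma[-\delta,0]\ge\mu_+(R_-)\,\mu_-(R_+)\asymp K^2C_K,$$

and the ratio diverges.

Suppose next that $u\notin\mathbb Z+\beta\mathbb Z$. For small $c_1$ there are infinitely many denominators $q$ such that

$$\|u-j\beta\|>2\delta_q\qquad\text{for all }|j|\le2c_1q. \tag{23}$$

Otherwise each large $q$ would have a violating integer $j_q$. Consecutive denominators have bounded ratio, so Eq. (4) would force their integers $j_q$ to coincide. This would give $u\equiv j\beta$ for a fixed $j$.

Take such a $q$, put $\delta=\delta_q$, and consider a pair with $t-s\in[u-\delta,u]$. By Eq. (23), the steps $(t,t+\delta]$ and $(s-\delta,s]$ cannot both contain a deep label. Move $t$ to $t+\delta$ or $s$ to $s-\delta$, using a step that contains none. The difference $t-s$ then lies in $[u,u+\delta]$. By Eq. (16), either move changes $\mu_-\times\mu_+$ by a bounded factor. So $\Gamma[u-\delta,u]\le C\,\Gamma[u,u+\delta]$ along these $q$, which proves Eq. (22).

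*Conclusion.* Sum Eq. (21) over the rings. The result is meromorphic in $X=(N/L)x$, so its values on an interval determine it everywhere. For $x<-\ln2$, the reciprocal of each denominator is a power series in $e^x$ with constant term 1.

The sum is therefore a Laplace transform $\int e^{2Xu'}d\Gamma'(u')$ of a signed measure. On $u'<1/4$, the measure $\Gamma'$ is a positive multiple of the image of $\Gamma$ under $u'=(L/N)u$. By uniqueness of Laplace transforms and Eq. (22), the scaled spectrum determines $\mathcal A\cap(0,1/4)$. This set generates the dense group $\mathcal A$.

Finally, $1/2\in\mathcal A$ exactly when $N$ is even. Also, $\mathbb Z+\beta\mathbb Z=\mathbb Z+\beta'\mathbb Z$ only if $\beta'\equiv\pm\beta \pmod 1$. This proves Result 3.

### F. The energy unit

Let $\mathcal P_n(y)=\prod_{j=1}^n|2\sin\pi jy|$. The bounds on $\Lambda^L_w$ at $w=0$ give $|Y_n|\asymp\mathcal P_n(P/L)$ for $n<L$. At $y=P/L$ one has $\mathcal P_n\mathcal P_{L-1-n}=L$. Therefore

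$$\mathcal E^{-1}\asymp L^{-1}\sum_{n<L}\mathcal P_n(P/L)^2 .$$

We use two results of Aistleitner and Borda [12] on the convergents $p_k/q_k$ of an irrational $y$.

1. If $y$ has bounded partial quotients, then $\mathcal P_n(y)\asymp\mathcal P_n(p_k/q_k)$ for $n<q_k$. The constants depend only on the bound.
2. If $y$ is quadratic, then $\ln\sum_{n<q_k}\mathcal P_n(p_k/q_k)^2=2K_2(y)\,k+O(1)$ for a constant $K_2(y)$.

For Fibonacci sizes,

$$\pm P/L\equiv F_{\ell-3}/F_\ell=[0;4,\dots,4,d],\qquad d\in\{3,4,5\}.$$

The penultimate convergent $p'/q'$ is a convergent of $\sqrt5-2$, and $q'\asymp L$. Apply the first result twice to a bounded-type irrational that extends this continued fraction. It gives $\mathcal P_n(P/L)\asymp\mathcal P_n(p'/q')$ for $n<q'$.

Since $\mu_+$ has full support, the terms with $n<q'$ carry a fixed fraction of the whole sum. The second result now gives

$$\mathcal E\asymp N^{-z},\qquad z=\frac{2K_2(\sqrt5)}{\ln(2+\sqrt5)}-1 .$$

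This is the exponent estimated as $1.388$ in Ref. [7].

## V. Discussion and summary

We have shown that the critical-to-localized transition of the $p$-wave paired AAH chain has a continuum limit, given by the Dirac system (11). The pairing affects only the scales $V_c$ and $\mathcal E$. In particular, $V_c^2\chi_2/L^2$ converges with no adjustable amplitude to the same function for all $\Delta\ne0$.

The ratio plotted in Ref. [7] also has a limit, because $\mathcal E$ cancels. A strict local maximum of $\Phi_r$ at $x_m$ produces a pseudocritical point $V_m=V_c[1+x_m/L+o(1/L)]$, and

$$\frac{\chi_{2r+2}(V_m)-\chi_{2r+2}(V)}{\chi_{2r+2}(V)}\to\frac{\Phi_r(x_m)}{\Phi_r(x)}-1 .$$

The limit is not determined by the exponents alone. With $\alpha_0=(\sqrt5-1)/2$, the three residues of $\ell$ modulo 3 give

$$\mathcal A=\mathbb Z+\tfrac{\alpha_0}{2}\mathbb Z,\qquad \mathbb Z+\tfrac{1-\alpha_0}{2}\mathbb Z,\qquad \tfrac12\mathbb Z+\alpha_0\mathbb Z .$$

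These groups are distinct, although $\nu$ and $z$ are the same in all three cases. This proves the odd-even effect of Ref. [7] for the scaled spectrum, for every phase. It also shows that the odd sizes combined there belong to two different limits, represented by $55,233,987,\dots$ and $89,377,1597,\dots$. Future data collapses should treat these sequences separately.

The results have the following limits.

- Result 3 distinguishes the full scaled spectra. It does not say how large the difference is in the GFS of the lowest level.
- We show that $N^z\mathcal E$ is bounded above and below, but not that it converges. We do not evaluate $z$ numerically.
- We do not prove that the global maximum of the GFS over all $V$ lies in the scaling window.
- As in Ref. [7], the GFS is that of a BdG eigenvector. The many-body ground-state fidelity, the point $\Delta=0$ and the extended-to-critical transition are not covered.
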